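\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\begin{frontmatter}

\title{Achievable Stability in Redundancy Systems, One Server at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ heterogeneous FCFS servers and several types of jobs. Each job is replicated to $d$ servers and leaves when its first replica completes. Raaijmakers and Borst proved that, for known job types and New-Better-than-Used (NBU) speed variations, the stability region is largest for $d=1$, and strictly so for identical replicas or strictly NBU variations. We give a short and elementary proof. To a single server, the other replicas of a job are just an independent deadline. Hence no server's load goes up if the work is routed, without replication, in the proportions in which the servers would have completed it. A refinement of this inequality settles both strict cases at once, with a margin that is uniform over all assignment policies. We also give a brief proof of the companion theorem for unknown job types and New-Worse-than-Used (NWU) variations.
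\end{abstract}

\begin{keyword}
Parallel-server system \sep redundancy \sep stability \sep NBU distribution
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Under cancel-on-completion redundancy, a job joins several queues and is withdrawn from all of them once one server has finished it. The job profits from the fastest of these servers, but the effort of the others is lost. Whether the system can carry more or less traffic as a result depends on the service time distribution.

\textit{Gardner et al.}~\cite{Gardner} show that the stability condition does not depend on the number of replicas~$d$ for homogeneous servers, uniform assignment and i.i.d.\ exponential replicas. \textit{Anton et al.}~\cite{AAJV} show that identical replicas do reduce the stability region under FCFS. An overview of such results is given in~\cite{Survey}.

A second line of work compares degrees of replication on homogeneous servers. \textit{Koole and Righter}~\cite{KR} and \textit{Kim et al.}~\cite{KRW} establish that full replication is optimal for NWU service times and no replication for NBU service times.

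\textit{Raaijmakers and Borst}~\cite{RB} allow for several job types, general job sizes, and speeds that depend on both the type and the server. Their main result \cite[Theorems~1 and~2]{RB} is that $d=1$ maximizes the stability region for known job types and NBU speed variations, strictly so if the variations are constant or strictly NBU. Their proof, the only one we know of, has three stages. It first computes the distribution of the total service given to $d$ replicas with staggered start times, piecewise between those times. For strictness it then bounds the time during which all $d$ replicas overlap and, from that, the last start time; identical replicas get a separate argument. Finally, \cite[Proposition~1]{RB} turns these aggregate estimates into bounds for individual servers by redistributing spare capacity.

In this paper we work with an individual server from the outset. The start times, speeds and variations at all other servers then collapse into one number, the deadline at which the replica will be cancelled. The whole analysis reduces to an inequality for one random variable and one deadline. No aggregate distribution or overlap is computed, identical replicas are not a separate case, and the bounds already concern individual servers.

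Several ingredients come from earlier work. The non-strict part of Lemma~\ref{lem:deadline} is the classical New-Better-than-Used-in-Expectation (NBUE) inequality from the theory of age replacement, see \textit{Marshall and Proschan}~\cite{MP}. \textit{Du and de Veciana}~\cite[Theorem~3.1]{DV} use it much as we do, for tasks with deadlines in a model without replication. From~\cite{RB} we take the idea of building a policy with $d=1$ out of the redundant system, the use of the oldest job to exhibit wasted service, and the idea of filling spare capacity with extra traffic. Our contribution is the server-by-server comparison and the linear bound~\eqref{eq:linear}, which converts wasted service into spare capacity. No result of~\cite{RB} is assumed.

Section~\ref{sec:model} sets up the model. The main theorem is proved in Section~\ref{sec:nbu}, and its NWU companion \cite[Theorem~3]{RB} in Section~\ref{sec:nwu}. Section~\ref{sec:conclusion} concludes.

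\section{Model description and preliminary results}
\label{sec:model}

There are $N\ge2$ servers, each with its own FCFS queue, and i.i.d.\ jobs arrive according to a Poisson process of rate $\lambda>0$. A job has type $J=j$ with probability $p_j>0$, $j=1,\dots,M$. Given $J=j$, its intrinsic size $X$ is distributed as $X_j$, and its speed variations $Y_1,\dots,Y_N$ are i.i.d.\ copies of $S_j$, independent of~$X$. Both $X_j$ and $S_j$ are non-negative with finite positive mean. Constant $S_j$ corresponds to \textit{identical replicas}. Server~$i$ has speed $r_{ij}>0$ for type~$j$. (Positive speeds are also assumed in \cite[Proposition~1]{RB}, and strictness may fail without them \cite[Remark~1]{RB}.) The processing time of the job at server~$i$ is $Z_iY_i$, where
\[
Z_i=X/r_{iJ}.
\]
By moving a constant factor from $S_j$ to $X_j$ we may assume that $\E[S_j]=1$. The mean processing time at server~$i$ is then $\gamma_i=\E[Z_i]=\sum_j p_j\E[X_j]/r_{ij}$.

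A \textit{static policy} replicates each job to a set $I$ of $d$ servers, drawn independently from a fixed distribution. This distribution may depend on $J$ if job types are \textit{known}, but not if they are \textit{unknown}. The server $W\in I$ that first completes the job is its \textit{winner}, with ties going to the lowest index. At that moment the other replicas are cancelled.

\subsection{Preliminaries}

The system regenerates whenever an arrival finds it empty, and it is called \textit{stable} if the cycles have finite mean. The stability region for a given~$d$ consists of the arrival rates at which some static policy is stable.

For $d=1$, let $q_{ij}$ be the probability of sending a type-$j$ job to server~$i$. The servers are independent $M/G/1$ queues, so the system is stable if and only if $\lambda\ell_i(q)<1$ for all~$i$, where $\ell_i(q)=\sum_j p_jq_{ij}\E[X_j]/r_{ij}$. For known job types the stability region is therefore given by $\lambda<\lambda_K$, with
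\begin{equation}
\label{eq:lambdaK}
1/\lambda_K=\min_q\max_i\ell_i(q).
\end{equation}

\begin{definition}
\label{def:nbu}
Let $\bar F(t)=\PP(S>t)$. The random variable $S$ is \textit{NBU} if
\begin{equation}
\label{eq:nbu}
\bar F(s+t)\le\bar F(s)\bar F(t)\qquad\text{for all }s,t\ge0,
\end{equation}
and \textit{strictly NBU} if in addition the inequality is strict whenever $\bar F(s),\bar F(t)\in(0,1)$. It is \textit{NWU} if the reverse inequality holds for all $s,t\ge0$, and \textit{strictly NWU} if in addition that inequality is strict for all $s,t>0$.
\end{definition}

Constants are strictly NBU in this sense, so identical replicas are included.

\begin{remark}
In~\cite{RB}, inequality~\eqref{eq:nbu} is imposed on the support of~$S$ only, and strictness at its non-zero points. These conditions imply ours. Indeed, \eqref{eq:nbu} is trivial if $\bar F(s)=1$ or $\bar F(t)=1$. Otherwise, lowering $s$ and $t$ to the nearest support points preserves the right-hand side and cannot decrease the left-hand side. These points are non-zero, since an atom at~$0$ would violate $\bar F(0)\le\bar F(0)^2$.
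\end{remark}

Consider a job that arrives to a stable system in steady state, and let $T_i$ be the time that server~$i$ spends on it. We write $\E[V;A]$ for $\E[V\ind_A]$.

\begin{property}
\label{prop:basic}
In a stable system with $d>1$, every server~$k$ satisfies
\[
\E[T_k]<1/\lambda\qquad\text{and}\qquad\E[T_k]\le\sum_{i=1}^N\E[T_i;W\ne i].
\]
\end{property}

\begin{proof}
By the renewal-reward theorem, $\lambda\E[T_k]$ is the fraction of time that server~$k$ is busy. It is less than one because every cycle ends with an idle period. Likewise, $\lambda\E[T_i;W\ne i]$ is the fraction of time that server~$i$ works on jobs that it does not win. Whenever server~$k$ is busy, the oldest job present is in service at all $d$ of its servers, and at least one of these does not win it.
\end{proof}

\section{Replication does not help for NBU speed variations}
\label{sec:nbu}

We first treat one replica with a fixed deadline (Lemma~\ref{lem:deadline}), then one server (Proposition~\ref{prop:server}), and then the system (Theorem~\ref{thm:nbu}).

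Suppose that a replica needs $S$ units of service and is cancelled if it is unfinished after $c$ units. Whatever happens in case of a tie, the deadline~$c$ and the cancellation probability~$u$ form a point of the closed set
\[
\Gamma=\{(c,u):\ c\ge0,\ \PP(S>c)\le u\le\PP(S\ge c)\}.
\]
The expected amount of wasted service is~$cu$.

\begin{lemma}
\label{lem:deadline}
If $S$ is NBU with mean~$1$, then $g(c,u):=\E[\min\{S,c\}]-(1-u)\ge0$ on~$\Gamma$. If $S$ is strictly NBU and $\epsilon>0$, then for all sufficiently small $\delta>0$,
\begin{equation}
\label{eq:linear}
g(c,u)\ge\delta\,(cu-\epsilon)\qquad\text{for all }(c,u)\in\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
Since $\int_0^\infty\bar F(t)\,\mathrm{d}t=1$, we have
\[
g(c,u)=u-\int_c^\infty\bar F(t)\,\mathrm{d}t=\int_0^\infty\big(u\bar F(t)-\bar F(c+t)\big)\,\mathrm{d}t.
\]
The last integrand is non-negative by~\eqref{eq:nbu}, as $u\ge\bar F(c)$.

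If $S$ is strictly NBU, then $g(c,u)>0$ whenever $cu>0$. Indeed, $g=u$ if $\bar F(c)=0$, and $g=c$ if $\bar F(c)=1$. In the remaining case the integrand is positive at $t=c$, and it is right-continuous.

The set $\{(c,u)\in\Gamma:cu\ge\epsilon\}$ is compact, because $c\,\PP(S\ge c)\to0$ as $c\to\infty$. On this set the continuous positive function $g(c,u)/(cu)$ is bounded away from zero, which gives~\eqref{eq:linear} there. On the rest of~$\Gamma$ the right-hand side of~\eqref{eq:linear} is negative.
\end{proof}

\begin{proposition}
\label{prop:server}
Consider a stable system with $d>1$. If all $S_j$ are NBU, then for every server~$i$,
\begin{equation}
\label{eq:weak}
\E[T_i]\ge\E[Z_i;W=i].
\end{equation}
If moreover $\epsilon,\delta>0$ are such that~\eqref{eq:linear} holds for all $S_j$, then
\begin{equation}
\label{eq:strong}
\E[T_i]\ge\E[Z_i;W=i]+\delta\big(\E[T_i;W\ne i]-\epsilon\gamma_i\big).
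\end{equation}
\end{proposition}

\begin{proof}
Let $b_k$ be the time from the arrival of the job until server~$k$ is free of earlier jobs. Under FCFS this time is not affected by the job itself or by later jobs. Condition on $J$, $X$, $I$, all $b_k$, and all $Y_k$ with $k\ne i$. Then $Y_i$ is still distributed as~$S_J$.

If $i\notin I$ or $X=0$, then $T_i=Z_i\ind_{\{W=i\}}=0$. Otherwise the conditioning fixes the deadline
\[
c=\frac{1}{Z_i}\Big(\min_{k\in I\setminus\{i\}}(b_k+Z_kY_k)-b_i\Big)^+,
\]
and $T_i=Z_i\min\{Y_i,c\}$. Server~$i$ wins if $Y_i<c$ and loses if $Y_i>c$, so its conditional probability~$u$ of losing satisfies $(c,u)\in\Gamma$. The conditional means of $T_i-Z_i\ind_{\{W=i\}}$ and $T_i\ind_{\{W\ne i\}}$ are $Z_i\,g(c,u)$ and $Z_i\,cu$, respectively. Multiplying the inequalities of Lemma~\ref{lem:deadline} by~$Z_i$ and taking expectations yields~\eqref{eq:weak} and~\eqref{eq:strong}.
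\end{proof}

\begin{theorem}[{\cite[Theorems~1 and~2]{RB}}]
\label{thm:nbu}
Let job types be known.
\begin{enumerate}
\item[(i)] If all $S_j$ are NBU, then stability under a static policy with $d>1$ implies $\lambda<\lambda_K$.
\item[(ii)] If all $S_j$ are strictly NBU, in particular if replicas are identical, then it implies $(1+\kappa)\lambda<\lambda_K$, where $\kappa>0$ does not depend on $\lambda$, $d$ or the policy.
\end{enumerate}
Thus the stability region for $d=1$ contains that for any $d>1$, and is strictly larger in case~(ii).
\end{theorem}

\begin{proof}
(i) Send a type-$j$ job to server~$i$ alone with probability equal to the share of type-$j$ work that this server wins in the redundant system,
\[
q_{ij}=\E[X\ind_{\{W=i\}}\mid J=j]\,/\,\E[X_j].
\]
Every job has exactly one winner, so $\sum_iq_{ij}=1$. Moreover $\ell_i(q)=\E[Z_i;W=i]$, which is at most $\E[T_i]$ by~\eqref{eq:weak}. Hence~\eqref{eq:lambdaK} and Property~\ref{prop:basic} give
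\begin{equation}
\label{eq:chain}
1/\lambda_K\le\max_i\E[T_i]<1/\lambda.
\end{equation}

(ii) Put $\epsilon=1/(2\lambda_K\sum_i\gamma_i)$, choose $\delta>0$ such that~\eqref{eq:linear} holds for $S_1,\dots,S_M$, and put $\kappa=\delta\epsilon$. None of these constants involves $\lambda$, $d$ or the policy. By Property~\ref{prop:basic} and~\eqref{eq:chain},
\[
\sum_i\E[T_i;W\ne i]\ge1/\lambda_K=2\epsilon\sum_i\gamma_i.
\]
So some server~$h$ has $\E[T_h;W\ne h]\ge2\epsilon\gamma_h$, and then $\E[T_h]\ge\ell_h(q)+\kappa\gamma_h$ by~\eqref{eq:strong}. We give this server extra traffic by setting $q'_{ij}=(q_{ij}+\kappa\ind_{\{i=h\}})/(1+\kappa)$. For every~$i$,
\[
(1+\kappa)\,\ell_i(q')=\ell_i(q)+\kappa\gamma_h\ind_{\{i=h\}}\le\E[T_i]<1/\lambda,
\]
and therefore $(1+\kappa)\lambda<\lambda_K$ by~\eqref{eq:lambdaK}.
\end{proof}

\begin{remark}
Part~(i) only uses $\int_c^\infty\bar F(t)\,\mathrm{d}t\le\bar F(c)$, so it holds for all NBUE speed variations. It also survives zero speeds. Work of a type that server~$i$ cannot process is never won by it and adds nothing to~$\ell_i(q)$, while a replica without competitors has $c=\infty$ and $u=g=0$.
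\end{remark}

\begin{remark}
The argument also covers dynamic policies, as anticipated in \cite[Remark~4]{RB}. Let $I$ be any set of at least two servers, chosen on the basis of $J$, $X$ and the earlier jobs; for part~(i) a single server is allowed too. Start from an empty system, and replace the steady-state job by one chosen uniformly among the first~$n$. The proof of Proposition~\ref{prop:server} is unchanged. The second inequality of Property~\ref{prop:basic} persists, because the oldest job is among the first~$n$ whenever one of these is in service. For every~$n$ we thus obtain $\max_i\E[T_i]\ge1/\lambda_K$ in case~(i) and $\max_i\E[T_i]\ge(1+\kappa)/\lambda_K$ in case~(ii). Hence the theorem holds for any notion of stability that implies $\lambda\limsup_n\E[T_i]<1$ for all~$i$.
\end{remark}

\section{Full replication helps for NWU speed variations}
\label{sec:nwu}

We now turn to unknown job types. For $d=1$, a policy is a probability vector $(q_1,\dots,q_N)$, and it is stable if and only if $\lambda q_i\gamma_i<1$ for all~$i$. The stability region is therefore given by $\lambda<\lambda_U=\sum_i1/\gamma_i$. For $d=N$ all replicas start together, so the system is an $M/G/1$ queue with stability condition $\lambda<\lambda^*=1/\E[\min_iZ_iY_i]$.

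The first step of the next proof is as in~\cite{RB}. In the second, the Cauchy--Schwarz inequality replaces the optimization argument of \cite[Lemma~1]{RB}.

\begin{theorem}[{\cite[Theorem~3]{RB}}]
\label{thm:nwu}
If all $S_j$ are NWU, then $\lambda^*\ge\lambda_U$. If they are strictly NWU, then $\lambda^*>\lambda_U$.
\end{theorem}

\begin{proof}
Fix a type~$j$, let $\bar F(t)=\PP(S_j>t)$, and put $a=r_{1j}$ and $b=\sum_{i\ge2}r_{ij}$. The NWU property gives
\begin{equation}
\label{eq:nwu}
\prod_i\bar F(r_{ij}t)\le\bar F(at)\bar F(bt)\le\bar F((a+b)t).
\end{equation}
Let $q_i=1/(\lambda_U\gamma_i)$, so that $\sum_iq_i=1$. Integrating~\eqref{eq:nwu} over $t\ge0$ and applying Cauchy--Schwarz, we find
\[
\E\Big[\min_i\frac{Y_i}{r_{ij}}\,\Big|\,J=j\Big]\le\frac{1}{\sum_ir_{ij}}\le\sum_i\frac{q_i^2}{r_{ij}}.
\]
Multiplying by $p_j\E[X_j]$ and summing over~$j$ gives $1/\lambda^*\le\sum_iq_i^2\gamma_i=1/\lambda_U$. By right-continuity, this is strict as soon as the last inequality in~\eqref{eq:nwu} is strict for a single~$t$, which is the case for strictly NWU variations.
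\end{proof}

\begin{remark}
The NWU inequality has to be read for all $s,t\ge0$: constants satisfy it on their support, and for them the theorem fails. Strictness, however, is needed only at non-zero points of the support~$R$, as in~\cite{RB}. Indeed, suppose that $\bar F(at)\bar F(bt)=\bar F((a+b)t)$ for all~$t$. An NWU tail with positive mean never vanishes, so comparing points of decrease gives $R/a\cup R/b=R/(a+b)$. For non-zero $x\in R$ and $t=x(a+b)/(ab)$, both $at$ and $bt$ then lie in $R\setminus\{0\}$, which contradicts strictness there.
\end{remark}

\section{Conclusion and suggestions for further research}
\label{sec:conclusion}

With NBU speed variations, each server of a redundant system works at least as long on average as it would need to process its share of the completed work without replication. With identical replicas or strictly NBU variations, the service wasted on the oldest job makes some server work longer by a fixed margin. These two facts prove the main theorem of~\cite{RB}.

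The argument compares every policy with $d=1$, and does not compare two values of $d$ that both exceed one. It would be interesting to know whether a server-by-server comparison also sheds light on the monotonicity in~$d$ conjectured in \cite[Remarks~2 and~3]{RB}.

\end{document}
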